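\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\G}{\Gamma}
\newcommand{\CPM}{\mathrm{CPM}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\mathsf{a}}
\newcommand{\ps}{\mathsf{s}}
\newcommand{\pb}{\mathsf{b}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\begin{center}
{\Large\textbf{Abelian covers of doubled cycles and their symmetries}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
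\end{center}

\hrule

\begin{abstract}
Consider a connected tetravalent graph with a half-arc-transitive group of automorphisms which has a semiregular abelian normal subgroup whose quotient is an oriented cycle. The spider graphs, the $\CPM$ graphs, the Attebery graphs and the graphs of Kuzman, Malni\v c and Poto\v cnik are all of this kind.

We determine which of these graphs are half-arc-transitive. Such a graph is arc-transitive if and only if its orientation is isomorphic to its reverse, or the graph belongs to one explicit family of covers of the line graph of the Heawood graph. Unless the radius is $2$ or $4$, we show that all isomorphisms between the oriented graphs are affine, which makes the first condition an algebraic one. We obtain the automorphism group of every half-arc-transitive member, and we answer a question of Miklavi\v c, \v Sparl and Wilson on isomorphisms of $\CPM$ graphs.
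\end{abstract}

\hrule

\begin{quotation}
\noindent{\em\small Keywords: tetravalent; half-arc-transitive; abelian cover; doubled cycle; Attebery graph; $\CPM$ graph}
\end{quotation}

\section{Introduction}

A group of automorphisms of a graph is {\em half-arc-transitive} if it is transitive on vertices and on edges but not on arcs, and a graph is called half-arc-transitive if its full automorphism group is. Tetravalent graphs admitting such a group are easy to construct. It is much harder to decide whether they are themselves half-arc-transitive, since one has to exclude automorphisms that bear no relation to the construction.

A rich source of examples is provided by groups having an abelian normal subgroup whose quotient graph is a cycle. This situation was first studied, for arc-transitive groups, by Gardiner and Praeger~\cite{GP}, and it is one of the terminal cases of the normal quotient analysis of half-arc-transitive groups~\cite{AAMPS,PP}. Kuzman, Malni\v c and Poto\v cnik~\cite{KMP} described the graphs arising from a minimal normal subgroup of odd order in terms of cyclic and negacyclic codes. They determined the normalizer of this subgroup, and observed that it can be smaller than the full automorphism group. A construction over an arbitrary abelian group is due to Attebery~\cite{Att} (see also~\cite{PW}).

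Half-arc-transitivity has been decided for two large subfamilies. The tightly attached graphs, which correspond to cyclic covering groups, were treated by Maru\v si\v c~\cite{Mar} for odd radius and by \v Sparl~\cite{Spa} for even radius. The $\CPM$ graphs of Poto\v cnik and Wilson~\cite{PW} were treated by Miklavi\v c, \v Sparl and Wilson~\cite{MSW}. The latter paper ends with three problems: to settle one remaining case of the isomorphism problem for $\CPM$ graphs, to study the symmetries of the Attebery graphs, and to decide which of the graphs from~\cite{KMP} are half-arc-transitive. We are not aware of later work on these problems.
\medskip

Here we treat the whole class of graphs described in the abstract, with no restriction on the abelian group or on the length of the cycle. Our main result (Theorem~\ref{the:HAT}) is that such a graph is half-arc-transitive unless its orientation is isomorphic to its reverse, or it is one of the graphs $H_m$, $m\ge 0$, of Construction~\ref{con:H}. The $H_m$ with $m=0$ or $7\nmid m$ are the exceptions already found in~\cite{Mar,Spa}. Thus, although the class is far larger, the only new exceptions are the remaining members of the same family. We also show that, outside a short list of situations in which the covering group has small rank, every automorphism preserves or reverses the orientation (Theorem~\ref{the:Aut}), and we describe the isomorphisms between the oriented graphs (Theorem~\ref{the:affine}). The graphs from~\cite{KMP} are dealt with in Corollary~\ref{cor:KMP}, and the isomorphism question from~\cite{MSW} in Proposition~\ref{pro:CPM}. What remains open is listed at the end of the paper.

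The use of anchors and of generic $8$-cycles goes back to~\cite{Mar} and is central in~\cite{Spa,MSW}. In those papers all short cycles are enumerated. We instead follow the images of one generic cycle under a vertex-stabilizer. The proof of the main theorem uses neither the earlier classifications nor a computer.

\section{Notational conventions}
\label{sec:prelim}

All graphs are simple and connected, and except for covering trees they are finite. Walks never backtrack, and closed walks do not backtrack at their initial vertex either. An {\em $s$-arc} is a walk of length $s$. The dihedral group of order $8$ is denoted by $D_4$.

Let $D$ be an orientation of a tetravalent graph in which all in- and out-valences are $2$. We write $D^{\op}$ for the reverse orientation and call $D$ {\em reversible} if $D\cong D^{\op}$. The {\em weight} of a walk is the number of edges it traverses forwards minus the number it traverses backwards.

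A {\em pairing} at a vertex $v$ is a partition of the four edges at $v$ into two pairs. There are three pairings at $v$, and each $2$-path with mid-vertex $v$ uses exactly one of them. A walk is therefore determined by its first arc and the pairings at its internal vertices. A $2$-path is an {\em anchor} if its edges both enter or both leave the mid-vertex, which is then called a {\em sink} or a {\em source}, respectively. The corresponding pairing is denoted by $\pa(v)$. By connectedness, an automorphism that maps anchors to anchors preserves or reverses $D$.

We need one external result, for which see~\cite[Theorem~4]{Pot} or~\cite[Proposition~2.1]{DF}.

\begin{proposition}
\label{pro:stab}
Let $X$ be a group of automorphisms of a tetravalent graph which is transitive on $s$-arcs but not on $(s+1)$-arcs, where $s\ge2$. Then either $s=2$ and $X_v$ is $A_4$ or $S_4$, or $s=3$ and $X_v$ is $\ZZ_3\times A_4$, $\ZZ_3\rtimes S_4$ or $S_3\times S_4$, or $s\in\{4,7\}$ and $X_v$ is an extension of a $3$-group by $\mathrm{GL}(2,3)$.
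\end{proposition}

\section{The graphs}

\begin{construction}
\label{con:D}
Let $k\ge3$, let $C$ be a finite abelian group generated by nonzero elements $c_0,\dots,c_{k-1}$, and let $\ell\in C$. Write $\mathbf c=(c_0,\dots,c_{k-1})$ and put $c_{i+k}=c_i$. The oriented graph $D(C,\mathbf c,\ell)$ has vertices $\la i;x\ra$ with $i\in\ZZ$ and $x\in C$, subject to the identification $\la i+k;x\ra=\la i;x+\ell\ra$. Its edges are
$$
\la i;x\ra\to\la i+1;x\ra\quad\text{and}\quad\la i;x\ra\to\la i+1;x+c_i\ra .
$$
\end{construction}

The group $C$ acts by translations. Its $k$ orbits $V_i=\{\la i;x\ra : x\in C\}$ are the {\em levels}, and the quotient is a doubled cycle. Two vertices lie in the same level if and only if they are joined by a walk of weight $0$, so isomorphisms of the oriented graphs map levels to levels.

An isomorphism $D(C,\mathbf c,\ell)\to D(C',\mathbf c',\ell')$ is {\em affine} if it conjugates $C$ to $C'$. The induced map $C\to C'$ is its {\em linear part}. We call $D(C,\mathbf c,\ell)$ {\em admissible} if its affine automorphisms act transitively on its edges. In this case some affine automorphism $\gamma$ maps each $V_i$ to $V_{i+1}$, and its linear part $T$ satisfies $c_iT=\pm c_{i+1}$. All $c_i$ thus have the same order $\rho$, called the {\em radius}; the alternating cycles have length $2\rho$.

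\begin{proposition}
\label{pro:class}
Let $G$ be a half-arc-transitive group of automorphisms of a tetravalent graph $\G$. Let $N$ be a semiregular abelian normal subgroup of $G$ such that $\G_N$ is a cycle of length at least $3$ on which $G$ acts by rotations. Then a $G$-invariant orientation of $\G$ is isomorphic to an admissible $D(C,\mathbf c,\ell)$ with $C\le N$.
\end{proposition}

\begin{proof}
The two out-neighbours of a vertex lie in the same $N$-orbit, so they differ by an element of $N$. As $N$ is abelian, up to sign this element depends only on the orbit. These elements generate a normal subgroup $C$ of $G$. The out-neighbours of the vertices in a $C$-orbit form a single $C$-orbit, so the $C$-orbits form a directed cycle of some length $k\ge3$. Take a directed walk $(v_0,\dots,v_k)$, write $v_k=v_0+\ell$, and let $v_{i+1}+c_i$ be the second out-neighbour of $v_i$. Then $\la i;x\ra\mapsto v_i+x$ is the required isomorphism, and $G$ consists of affine automorphisms.
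\end{proof}

\begin{remark}
The proposition covers the spider graphs, the $\CPM$ graphs with $ms\ge3$, the Attebery graphs and the graphs from~\cite{KMP}. The tightly attached case is the one in which $C$ is cyclic.

Radius $2$ gives only the Praeger--Xu graphs~\cite{PX}. Indeed, in this case $C\cong\ZZ_2^q$ and any $q$ consecutive $c_i$ form a basis. Let $\beta_j$ be the linear functional with $\beta_j(c_j)=1$ which vanishes on $c_{j+1},\dots,c_{j+q-1}$, and choose $e_j\in\ZZ_2$ with $e_{j+k}=e_j+\beta_j(\ell)$. Assign to $\la i;x\ra$ the index $i\in\ZZ_k$ and the word $(\beta_j(x)+e_j)_{i-q\le j<i}$. An edge then deletes the first symbol of the word and appends an arbitrary new one, which is the definition of the oriented Praeger--Xu graph. Reading words backwards shows that it is reversible.
\end{remark}

\section{Isomorphisms and additional symmetries}

\subsection{Isomorphisms of the oriented graphs}

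For an admissible $D$ of radius $4$, let $h=h_0+h_1z+\dots+h_qz^q\in\ZZ_2[z]$ be the minimal polynomial of $T$ on $C/2C$. Then $h_0=h_q=1$, and any $q$ consecutive $c_i$ give a basis of $C/2C$.

\begin{theorem}
\label{the:affine}
Let $D=D(C,\mathbf c,\ell)$ and $D'=D(C',\mathbf c',\ell')$ be admissible, of radius $\rho\ge3$. Then every isomorphism $D\to D'$ is affine, unless $\rho=4$ and the corresponding polynomials $h$ and $h'$ differ. An affine isomorphism exists if and only if $k=k'$ and there are an isomorphism $\alpha\colon C\to C'$ and signs $\varepsilon_0,\dots,\varepsilon_{k-1}$ such that
\begin{equation}
\label{eq:aff}
c_i\alpha=\varepsilon_ic_i'\quad(0\le i<k)\qquad\text{and}\qquad \ell\alpha=\ell'+\sum_{\varepsilon_i=-1}c_i'.
\end{equation}
\end{theorem}

\begin{proof}
After composing with an affine automorphism, an isomorphism has the form $\la i;x\ra\mapsto\la i;f_i(x)\ra$. Considering the two edges leaving $\la i;x\ra$, we find $\delta_i(x)\in\{0,1\}\subset\ZZ$ with
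$$
f_{i+1}(x)=f_i(x)+\delta_i(x)c_i'\quad\text{and}\quad f_{i+1}(x+c_i)=f_i(x)+(1-\delta_i(x))c_i'.
$$
Write $\Delta_if(x)=f(x+c_i)-f(x)$. Since $f_i$ is injective, these equations give
\begin{equation}
\label{eq:delta}
\Delta_i\delta_i=0\quad\text{and}\quad\Delta_if_i=\Delta_if_{i+1}=(1-2\delta_i)c_i'.
\end{equation}
We show that each $\delta_i$ is constant.
\smallskip

\noindent{\sc Case 1:} $\rho\ne4$.\\
We prove $\Delta_i\delta_j=\Delta_j\delta_i=0$ for $i\le j$ by induction on $j-i$. Let $i<j$. Since $f_j-f_i=\sum_{i\le l<j}\delta_lc_l'$, the inductive hypothesis gives $\Delta_if_j=\Delta_if_i$. Computing $\Delta_i\Delta_jf_j$ in both orders with \eqref{eq:delta}, we obtain
$$
2(\Delta_j\delta_i)c_i'=2(\Delta_i\delta_j)c_j'.
$$
The left side is invariant under $x\mapsto x+c_i$. If it is nonzero at $x$, then $\Delta_i\delta_j$ is nonzero at both $x$ and $x+c_i$. These two values are opposite because $\delta_j$ takes values in $\{0,1\}$, and so $4c_j'=0$, a contradiction. Both sides therefore vanish, and $\rho\ge3$ completes the induction.
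\smallskip

\noindent{\sc Case 2:} $\rho=4$.\\
By \eqref{eq:delta}, $f_i(x+2c_i)=f_i(x)+2c_i'$. Moreover, if one of $f_j$, $f_{j+1}$ satisfies an identity $f(x+y)=f(x)+y'$ for all $x$, then \eqref{eq:delta} shows that $\delta_j(x+y)=\delta_j(x)$, so the other satisfies it too. Hence all $\delta_j$ are constant on cosets of $2C$, and all $f_j$ map cosets of $2C$ onto cosets of $2C'$. In particular $\deg h=\deg h'=q$.

Encode an edge from $\la i;x\ra$ to $\la i+1;x+bc_i\ra$ by the bit $b$. Its image has the bit $b+\delta_i(x)$ modulo $2$. Two distinct directed walks of length $q+1$ from the same vertex end in the same $2C$-orbit if and only if their bit sequences differ by $(h_0,\dots,h_q)$. Applying this in $D$ and in $D'$ to walks starting at $\la n-j;x\ra$, we get
\begin{equation}
\label{eq:rad4}
\delta_n\Big(x+\sum_{l<j}h_lc_{n-j+l}\Big)\equiv\delta_n(x)+h_j+h_j'\pmod 2\qquad(1\le j\le q).
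\end{equation}
The $q$ sums on the left generate $C$ modulo $2C$. Thus $\delta_n$ is constant if $h=h'$.
\smallskip

Put $\varepsilon_i=1-2\delta_i$. The $f_i$ differ by constants and $\Delta_jf_i=\varepsilon_jc_j'$, so $f_i(x)=x\alpha+f_i(0)$ with $c_j\alpha=\varepsilon_jc_j'$. The identification $\la k;x\ra=\la0;x+\ell\ra$ is respected exactly when the second equation in \eqref{eq:aff} holds. Conversely, these formulas define an affine isomorphism whenever \eqref{eq:aff} holds, and the $\delta_i$ of any affine isomorphism are constant by \eqref{eq:delta}.
\end{proof}

Let $B$ be the group of all $\varepsilon\in\{\pm1\}^k$ for which \eqref{eq:aff} has a solution $\alpha$ when $D'=D$. The map $\la i;x\ra\mapsto\la-i;-x\ra$ shows that $D^{\op}\cong D(C,(c_{k-1},\dots,c_0),\ell)$, and for $\rho=4$ the polynomial of $D^{\op}$ is the reciprocal of $h$. We obtain the following.

\begin{corollary}
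\label{cor:affine}
Let $D$ be admissible of radius $\rho\ge3$. Then all automorphisms of $D$ are affine, and the vertex-stabilizers in $\Aut(D)$ are isomorphic to $B$. If $\rho\ne4$, or if $\rho=4$ and $h$ is self-reciprocal, then $D$ is reversible if and only if there are $\alpha\in\Aut(C)$ and signs $\varepsilon_i$ such that
\begin{equation}
\label{eq:rev}
c_i\alpha=\varepsilon_ic_{k-1-i}\quad(0\le i<k)\qquad\text{and}\qquad\ell\alpha=\ell+\sum_{\varepsilon_i=-1}c_{k-1-i}.
\end{equation}
Condition \eqref{eq:rev} is sufficient for reversibility in all cases.
\end{corollary}

\begin{remark}
In the remaining case, \eqref{eq:rad4} shows that an isomorphism is determined by the image of one vertex and the bits $\delta_0(0),\dots,\delta_{k-1}(0)$. Reversibility is then decided by testing $2^k$ explicit maps.

This case cannot be omitted from the theorem. Let $\omega\in\mathbb F_8$ satisfy $\omega^3=\omega+1$, and take $k=7$, $C=\ZZ_4\times\mathbb F_8$, $c_i=(1,\omega^i)$ and $\ell=0$. The linear parts $(a,y)\mapsto(a,\omega y)$ and $(a,y)\mapsto(a+2\mathrm{Tr}\,y,y)$ show that $D$ is admissible. As $h=(z+1)(z^3+z+1)$ is not self-reciprocal, \eqref{eq:rev} fails. Write the $\mathbb F_8$-coordinate in $V_i$ as $\omega^{i-3}(\omega^2\beta_{i-1}+(\omega+\omega^2)\beta_{i-2}+(1+\omega)\beta_{i-3})$ with bits $\beta_j$. This presents $D$ as the $\ZZ_4$-cover of a Praeger--Xu graph with voltages $\beta_i\oplus\beta_{i-1}\oplus\beta_{i-3}\in\{0,1\}$, where $\oplus$ is addition modulo $2$. For $D^{\op}$ the voltages are $\beta_i\oplus\beta_{i-2}\oplus\beta_{i-3}$. Since $x\oplus y\oplus z\equiv x+y+z+2(xy+yz+zx)\pmod4$, the two assignments have the same sum along every directed closed walk. Hence $D$ is reversible.
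\end{remark}

\subsection{An arc-transitive family}

\begin{construction}
\label{con:H}
Let $H_0=D(\ZZ_7,(1,2,4),0)$. For $m\ge1$ let $H_m=D(\ZZ_m\times\ZZ_7,\mathbf c,0)$, where $k=6$ and $c_i=((-1)^i,2^i)$.
\end{construction}

\begin{proposition}
\label{pro:H}
Each $H_m$ is admissible and not reversible, and its underlying graph is arc-transitive.
\end{proposition}

\begin{proof}
Admissibility follows from the linear parts $T\colon c_i\mapsto c_{i+1}$ and $-1$, since $\sum c_i=0$. To see that \eqref{eq:rev} fails, compute in $C/7C$. If $C/7C$ is cyclic, then $c_{i+1}=2c_i$ but $c_i\ne\pm2c_{i+1}$. Otherwise $c_{i+2}-c_{i+1}-2c_i=0$, but none of $c_i\pm c_{i+1}\pm2c_{i+2}$ is zero.

Take the Fano plane on $\ZZ_7$ with lines $L_z=\{z+1,z+2,z+4\}$. For $m\ge1$ assign to $\la i;(a,y)\ra$ the flag $(y,L_{y-2^i})$ and a height in $\ZZ_{2m}$, namely $2a$ for even $i$ and $2a-1$ for odd $i$. This is a bijection onto the set of all pairs (flag, height). Two vertices are adjacent if and only if their flags are distinct and either share the point and have heights $2a-1,2a$, or share the line and have heights $2a,2a+1$, for some $a$. A collineation interchanging two flags on a common point, combined with the map $n\mapsto-1-n$ on heights, thus reverses an edge. Dropping the heights identifies $H_0$ with the line graph of the Heawood graph, in which the same collineation reverses an edge.
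\end{proof}

\section{Short cycles and $2$-paths}
\label{sec:words}

In this and the next two sections we make the following assumption.

\begin{assumption}
\label{as:1}
The oriented graph $D=D(C,\mathbf c,\ell)$ is admissible of radius $\rho\ge3$, its underlying graph is $\G$, and $X=\Aut(\G)$, $Y=\Aut(D)$.
\end{assumption}

Fix $\gamma$ and $T$ as above. Replacing some $c_i$ by $-c_i$ changes the coordinates and $\ell$ but not the graph, so we may assume $c_i=c_0T^i$ for $0\le i<k$. We then identify $C$ with a quotient ring $R$ of $\ZZ[T]$ in which $c_0=1$ and $T^k=\eta\in\{1,-1\}$. Put $K=k$ if $\eta=1$ and $K=2k$ if $\eta=-1$, and write $\nu=T+1$. We say that $D$ has a {\em short relation} if $c_0\pm c_1\pm c_2\pm c_3=0$ for some choice of signs.

Given a walk, assign an integer level to its first vertex, and hence to all its vertices. An edge from level $i$ to level $i+1$ with head $y$ gets the {\em letter} $t$ if the other out-neighbour of its tail is $y+T^i$, and the letter $u$ otherwise. Backward traversals are written $t^{-1}$ and $u^{-1}$. Letters are preserved by $C$ and $\gamma$. Shifting all levels by $k$ preserves the letters if $\eta=1$ and interchanges them if $\eta=-1$. An element of $Y_v$ with sign vector $\varepsilon$ interchanges the letters between levels $i$ and $i+1$ exactly when $\varepsilon_i=-1$.

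A $2$-path which is not an anchor is {\em straight} if its edges have the same letter, and {\em bent} otherwise. The three pairings at $v$ are thus $\pa(v)$, the straight pairing $\ps(v)$ and the bent pairing $\pb(v)$. If $-1\in B$, we let $\tau_v\in Y_v$ have linear part $-1$. It interchanges all letters. Replacing $\gamma$ by $\gamma\tau_v$ replaces $T$ by $-T$ and interchanges $\ps$ and $\pb$.

The {\em displacement} of a word starting at level $0$ is the sum of the terms $\pm T^i$, one for each letter $u^{\pm1}$ between levels $i$ and $i+1$. The word $t^K$ translates every vertex by the same $\lambda\in R$, and applying $\gamma$ gives $T\lambda=\lambda$. If $\eta=1$ then $\lambda=\ell$. A word of weight $jK$ returns to its initial vertex if and only if its displacement is $-j\lambda$. In particular, the word
\begin{equation}
\label{eq:generic}
t^{-1}u^2t^{-1}u^{-1}t^2u^{-1}
\end{equation}
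always gives a closed walk $(v_0,\dots,v_8)$, which we call {\em generic}. Its {\em corners} $v_0,v_2,v_4,v_6$ lie on one level and are alternately bent and straight. Its {\em midpoints} $v_1,v_3,v_5,v_7$ are alternately sources and sinks.

\begin{lemma}
\label{le:ring}
Suppose that $-1\in B$. If $\eta=1$ then $T\ell=\ell$ and $2\ell+1+T+\dots+T^{k-1}=0$, while if $\eta=-1$ then $(T-1)\ell=1$. Moreover, $D$ is reversible in each of the following cases:
\begin{itemize}\itemsep=0pt
\item[(i)] $T\mapsto T^{-1}$ defines an automorphism of $R$, which fixes $\ell$ if $\eta=1$;
\item[(ii)] $\eta=-1$, $k$ is even, and $T\mapsto-T^{-1}$ defines an automorphism of $R$;
\item[(iii)] $K\in\{4,8\}$, $\nu(T^2+1)=0$ and $2\nu(T-1)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The word $t^k$ translates level $0$ by $\ell$, and level $1$ by $\ell$ or $\ell+1$ according as $\eta=1$ or $\eta=-1$. Applying $\gamma$ shows that the latter translation is $T\ell$. The remaining equation is \eqref{eq:aff} for $\alpha=-1$.

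For (i), condition \eqref{eq:rev} holds with $f(T)\alpha=T^{k-1}f(T^{-1})$ and all $\varepsilon_i=1$. When $\eta=-1$ this uses $\ell=(T-1)^{-1}$. For (ii) take $f(T)\alpha=T^{k-1}f(-T^{-1})$ and $\varepsilon_i=(-1)^i$. Then $T+1$ is a unit and $\ell\alpha=(T+1)^{-1}$. The required equation $\ell\alpha=\ell+1+T^2+\dots+T^{k-2}$ follows on multiplying by the unit $T^2-1$.

In case (iii) the ideal $\nu R$ is a module over $\ZZ[T]/(T^2+1,2(T-1))\cong\ZZ[\mathrm i]/(1+\mathrm i)^3$. We claim that $f(T^{-1})=f(T)$ in $R$ whenever $f$ is a polynomial with $\nu f(T)=0$ in $R$. Write $f=n+(T+1)g$ with $n\in\ZZ$, and let $g(\mathrm i)=x+y\mathrm i$. Then
$$
f(T)-f(T^{-1})=\nu\,(x+y)(1+\mathrm i)\quad\text{and}\quad\nu f(T)=\nu\,\big(n+(1+\mathrm i)(x+y\mathrm i)\big).
$$
If $x+y$ is even, the claim is clear. If $x+y$ is odd, then $n+(1+\mathrm i)(x+y\mathrm i)$ is not divisible by $(1+\mathrm i)^2$, so $1+\mathrm i$ annihilates $\nu$ and the claim again follows. Thus $T\mapsto T^{-1}$ is well defined on $R$. If $\eta=1$, then $\nu\ell=2\ell=-(1+T+\dots+T^{k-1})=0$, so this automorphism fixes $\ell$. Now apply (i).
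\end{proof}

The group $B$ is nontrivial and, by conjugation with $\gamma$, invariant under cyclic shifts. Hence either $B=\{\pm1\}$, or $|B|\ge4$ and $(\varepsilon_{i-1},\varepsilon_i)$ takes all four values on $B$. In both cases some involution in $Y_v$ acts on the neighbours of $v$ as a double transposition.

\begin{lemma}
\label{le:dich}
Suppose that $X$ does not preserve the set of anchors and that $\G$ is not $2$-arc-transitive. Then $B=\{\pm1\}$, the group $X_v$ induces $D_4$ on the neighbours of $v$, and $T$ can be chosen so that $X$ preserves the straight pairings.
\end{lemma}

\begin{proof}
As $X=YX_v$, the group $X_v$ moves $\pa(v)$. A subgroup of $S_4$ containing a $3$-cycle and a double transposition is $2$-transitive. So $X_v$ induces a group of order $2$ on the pairings at $v$, and it fixes just one of $\ps(v)$ and $\pb(v)$. If $|B|\ge4$, then $Y_v$ would interchange these two, so $B=\{\pm1\}$. The permutation induced by $\tau_v$ and a conjugate of it generate the normal Klein group of $S_4$, so $X_v$ induces $D_4$. Finally, $Y$ preserves $\ps$ and $\pb$, and replacing $T$ by $-T$ interchanges them.
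\end{proof}

\section{The $8$-cycles}

This section deals with the situation of Lemma~\ref{le:dich}. A {\em line} is a closed walk which is straight at every vertex. A walk {\em turns} at a vertex if it is not straight there, and a {\em zigzag} is a $3$-arc that turns at both internal vertices. These notions are $X$-invariant.

Let $\Omega$ be the set of closed walks $(v_0,\dots,v_8)$ which are straight at $v_2$ and $v_6$ and turn at all other vertices, including $v_0$. The eight words $t^{\pm1}u^{\pm2}t^{\pm1}$ are
$$
Z=t^{-1}u^2t^{-1},\qquad P=tu^2t,\qquad L=tu^2t^{-1},\qquad M=t^{-1}u^2t,
$$
of weights $0,4,2,2$, and their inverses. Let $\bar A$ be obtained from $A$ by interchanging $t$ and $u$. We call two of these words $A$ and $A'$ {\em partners}, written $A\sim A'$, if $A\bar A'$ gives a walk in $\Omega$. This means that $A\bar A'$ returns to its initial vertex and that its weight is divisible by $K$; the divisibility ensures that it turns at $v_0$.

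Up to interchanging the letters, every walk in $\Omega$ has this form. The relation $\sim$ is symmetric, and $A\sim A'$ implies $A^{-1}\sim A'^{-1}$. By \eqref{eq:generic}, $Z\sim Z$. Computing displacements gives Table~\ref{tab:1}.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|l||l|c|l|}
\hline
partners & condition & partners & $K$ & condition\\ \hline\hline
$Z\sim Z^{-1}$ & $2\nu=0$ & $Z\sim P$ & $4$ & $\ell=-2\nu T^{-1}$\\
$P\sim P^{-1}$ & $\nu(T-1)^2=0$ & $Z\sim P^{-1}$ & $4$ & $\ell=0$\\
$L\sim L^{-1}$ & $\nu(2T-1)=0$ & $L\sim L$ & $4$ & $\ell=-\nu(2T-1)$\\
$M\sim M^{-1}$ & $\nu(T-2)=0$ & $M\sim M$ & $4$ & $\ell=\nu T^{-1}(T-2)$\\
 & & $P\sim L$ & $3,6$ & $(6/K)\lambda=1-T-T^2-T^4$\\ \hline
\end{tabular}
\end{center}
\caption{Conditions for partners. Those on the left are valid for every $K$.}
\label{tab:1}
\end{table}

Note that $K=4$ means $k=4$ and $\eta=1$. In this case Lemma~\ref{le:ring} gives $2\ell=-\nu(T^2+1)$, and hence $P\sim P$. If $Z\sim P$, then $T\ell=\ell$ gives $2\nu(T-1)=0$ and $\ell=-2\nu$, so $\nu(T^2+1)=4\nu$. Doubling this equation yields $4\nu=8\nu$. Therefore
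\begin{equation}
\label{eq:ZP}
Z\sim P\ \text{ implies condition (iii) of Lemma~\ref{le:ring}}.
\end{equation}

\begin{proposition}
\label{pro:not2AT}
Suppose that $X$ does not preserve the set of anchors and that $\G$ is not $2$-arc-transitive. Then either $D$ is reversible and has a short relation, or one of $D$, $D^{\op}$ is isomorphic to some $H_m$. If $k\notin\{3,4,6,8\}$, then $X_v\cong D_4$.
\end{proposition}

\begin{proof}
If $T^2=1$, or if condition (iii) of Lemma~\ref{le:ring} holds, then $D$ is reversible and has a short relation. We use this repeatedly.
\smallskip

\noindent{\sc Case 1:} $X$ is not transitive on zigzags.\\
Since $X$ is transitive on turning $2$-arcs, the stabilizer of such a $2$-arc fixes all three of its continuations. By connectedness $X_v$ is faithful on the neighbours of $v$, so $X_v\cong D_4$.

The $X$-orbit of the orientation $D$ thus consists of four orientations, and in each of them all lines are directed. At any vertex they are distinguished by their {\em state} $(a,b)\in\{\pm1\}^2$, where $a$ and $b$ record whether the directions of the $t$-line and of the $u$-line agree with $D$. Passing along a $t$-edge permutes the states, preserves $a$ and fixes $(1,1)$. It therefore acts either trivially or as $(a,b)\mapsto(a,ab)$. As $Y$ is edge-transitive, the same alternative holds for all edges, with the roles of $a$ and $b$ exchanged on $u$-edges. Reading a generic walk in one of the four orientations gives the word of one of its $X$-images.

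In the first alternative the states are constant. The state $(-1,-1)$ is $D^{\op}$, so $D$ is reversible. The state $(-1,1)$ turns \eqref{eq:generic} into $P\bar P^{-1}$, so $\nu(T-1)^2=0$, which is a short relation. In the second alternative, the initial state $(a,b)$ turns \eqref{eq:generic} into $t^{-a}u^{2ab}t^{-a}u^{-b}t^{2ab}u^{-b}$. Taking $(a,b)=(-1,1)$ gives $Z^{-1}\sim P^{-1}$, and \eqref{eq:ZP} applies.
\smallskip

\noindent{\sc Case 2:} $X$ is transitive on zigzags.\\
The pointwise stabilizer of a line can reverse the line crossing it at any given vertex. It therefore contains an element that does so at any two given vertices simultaneously. Hence walks of types $Z$ and $P$ lie in one $X$-orbit, and so do walks of types $L$ and $M$. Let $\mathcal S$ be the set of types occurring in the $X$-orbits of the walks of types $Z$ and $Z^{-1}$. Then $\mathcal S$ is either $\mathcal S_0=\{Z^{\pm1},P^{\pm1}\}$ or the set of all eight words.

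As $\Omega$ is $X$-invariant, all words in $\mathcal S$ have the same number $\mu\ge1$ of partners. Since $K\ge3$, the partners of $Z^{\pm1}$ lie in $\mathcal S_0$, and so all partners of words in $\mathcal S$ lie in $\mathcal S$.

Call a word {\em positive} or {\em negative} according to the sign of its first exponent. The positive words are $P,L,Z^{-1},L^{-1}$, and the negative ones are $Z,M,P^{-1},M^{-1}$. Every zigzag occurs equally often as $(v_2,v_3,v_4,v_5)$ in those walks of $\Omega$ whose first half has its type in $\mathcal S$. Comparing two zigzags that differ only in the last edge, we obtain the following {\em balance condition}: the words in $\{Z,L\}\cap\mathcal S$ together have equally many positive and negative partners, and so do the words in $\{P,M\}\cap\mathcal S$.
\smallskip

\noindent{\sc Claim 1:} $K\in\{3,4,6,8\}$.\\
Otherwise partners have opposite weights. The only partner of $P$ is then $P^{-1}$, so $\mu=1$. The partners of $Z$ and $P$ are negative, so by balance $L,M\in\mathcal S$ and both have the positive partner $L^{-1}$. This contradicts $\mu=1$.
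\smallskip

This proves the last assertion of the proposition. From now on assume that $T^2\ne1$, and so $\nu\neq0$.
\smallskip

\noindent{\sc Claim 2:} if $K=4$, then condition (iii) of Lemma~\ref{le:ring} holds.\\
By \eqref{eq:ZP} we may assume $Z\not\sim P$. If $Z\sim Z^{-1}$, then $2\nu=0$ and $\mu\ge2$, so $P\sim P^{-1}$ or $P\sim Z^{-1}$. By Table~\ref{tab:1} both give $\nu(T^2+1)=0$, as required.

Suppose that $Z\not\sim Z^{-1}$. Then the partners of $Z$ are $Z$ and possibly $P^{-1}$. Since $P$ has equally many, its partners are $P$ and possibly $Z^{-1}$. By balance $L,M\in\mathcal S$, all partners of $L$ are positive, and all partners of $M$ are negative. Thus $L\sim L$ or $L\sim L^{-1}$, and $M\sim M$ or $M\sim M^{-1}$. Put $e=T^2-1=\nu(T-1)$. In each of the four combinations, Table~\ref{tab:1} and $(T-1)\ell=0$ give $(2T-1)e=(T-2)e=0$. Together with $(T^2+1)e=0$ this yields $3e=5e=0$, contradicting $T^2\ne1$.
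\smallskip

Now let $K\ne4$. By weight, the possible partners of $Z$ are $Z^{\pm1}$, so $\mu\le2$. Those of $L$ and $M$ are $L^{-1}$, $M^{-1}$ and, for $K\in\{3,6\}$, the word $P$. Those of $P$ are $P^{-1}$, together with $L,M$ for $K\in\{3,6\}$ and $P$ for $K=8$.
\smallskip

\noindent{\sc Claim 3:} if $\mu=2$, then condition (iii) of Lemma~\ref{le:ring} holds.\\
Here $2\nu=0$. If $\mathcal S=\mathcal S_0$, the partners of $P$ are $P$ and $P^{-1}$, so $K=8$ and $\nu(T^2+1)=\nu(T-1)^2=0$. Suppose that $\mathcal S\ne\mathcal S_0$. As $2\nu=0\ne\nu$, Table~\ref{tab:1} gives $L\not\sim L^{-1}$ and $M\not\sim M^{-1}$. Hence $L\sim P$, and the partners of $M$ are the positive words $L^{-1}$ and $P$. Then $P$ and $M$ together have at least three positive partners out of four, contradicting balance.
\smallskip

\noindent{\sc Claim 4:} if $\mu=1$, then $D$ or $D^{\op}$ is isomorphic to some $H_m$.\\
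By balance $L,M\in\mathcal S$, and the partner of $L$ is $P$ or $L^{-1}$. If $L\sim P$, then $M$ has a negative partner, so $M\sim M^{-1}$. If $L\sim L^{-1}$, then $M\sim P$ or $M\sim M^{-1}$. In the last case $P$ has a positive partner other than $L$, so $P\sim P$ and $K=8$. But then $T\nu=2\nu$ gives $3\nu=(2T-1)\nu=0$ and $85\nu=T^8-1=0$, contradicting $\nu\ne0$. Reversing $D$ interchanges $L$ with $M^{-1}$ and $P$ with $P^{-1}$, so it interchanges the two remaining possibilities. We may thus assume $L\sim P$ and $M\sim M^{-1}$.

Now $K\in\{3,6\}$ and $T\nu=2\nu$, so
$$
(6/K)\lambda=-\nu(T^3-T^2+2T-1)=-7\nu .
$$
From $T\lambda=\lambda$ we get $7\nu=0$. Hence $R$ is a finite quotient of $\ZZ[T]/(\nu(T-2),7\nu)\cong\ZZ\times\ZZ_7$, where $T=(-1,2)$. As $\nu\ne0$, we have $R=\ZZ_m\times\ZZ_7$ for some $m\ge1$. Since $2^3=1$ in $\ZZ_7$, it follows that $\eta=1$, $K=k$ and $\lambda=\ell$. If $k=6$, then $\ell=0$ and $D=H_m$. If $k=3$, then $2\ell=0$, and Lemma~\ref{le:ring} gives $1+T+T^2=0$. This forces $m=1$ and $\ell=0$, so $D=H_0$.
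\end{proof}

\section{$2$-arc-transitivity}

Suppose now that $\G$ is $2$-arc-transitive. In $\mathrm{GL}(2,3)$ the preimages of the double transpositions of $\mathrm{PGL}(2,3)\cong S_4$ have order $4$, whereas an involution of $Y_v$ acts as a double transposition. So $s\in\{2,3\}$ in Proposition~\ref{pro:stab}. In each of the five remaining groups, the largest normal $2$-subgroup $W_v$ of $X_v$ is a Klein group acting regularly on the neighbours of $v$. The kernel of $X_v$ on these neighbours is trivial for $s=2$. For $s=3$ it is $\ZZ_3$, except that it is $S_3$ when $X_v\cong S_3\times S_4$.

We lift $X$, $Y$ and $D$ to the universal covering tree of $\G$, keeping the same notation. This does not change the vertex-stabilizers, and levels become integers. Closed walks of $\G$ are regarded as periodic infinite walks in the tree.

For two neighbours $w,w'$ of $v$, identify the pairings at $w$ with those at $w'$ by means of the unique element of $W_v$ taking $w$ to $w'$. This identifies the pairings at all vertices of one bipartition class with the elements of a single $3$-set. We obtain two such sets $\Pi^0$ and $\Pi^1$. The group $X$ acts on $\Pi=\Pi^0\cup\Pi^1$, and each $W_v$ acts trivially.

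An arc-stabilizer $X_{vw}$ acts on $\Pi$ as it does on the six edges adjacent to $vw$. For $s=2$ it is $\ZZ_3$ or $S_3$, and it is faithful on each of $\Pi^0$ and $\Pi^1$. For $s=3$ it is transitive on $\Pi^0\times\Pi^1$, so it induces a group containing $A_3\times A_3$. It is then faithful on $\Pi$, since the kernel at $v$ is transitive, and hence faithful, on the other three edges at $w$. In particular it induces $S_3\times S_3$ if $X_v\cong S_3\times S_4$. In all cases $W_v$ is the kernel of $X_v$ on $\Pi$, and some $\theta\in X_{vw}$ acts as a $3$-cycle on both $\Pi^0$ and $\Pi^1$.

We say that $\pa$ is {\em constant} if $\pa(v)\in\Pi$ depends only on the bipartition class of $v$.

\begin{lemma}
\label{le:const}
If $\pa$ is constant, then $D$ is reversible and has a short relation. If in addition $s=3$, then $k$ divides $8$.
\end{lemma}

\begin{proof}
The group $W_v$ preserves the anchors. Two of its elements interchange the in-neighbours of $v$ with the out-neighbours, and so they reverse $D$. The third involution $\sigma_v$ lies in $Y_v$. If $v$ has level $j$, the sign vector of $\sigma_v$ has $\varepsilon_{j-1}=\varepsilon_j=-1$. Put $\varepsilon^-=\varepsilon_{j-2}$ and $\varepsilon^+=\varepsilon_{j+1}$. These do not depend on $v$, because the $\sigma_v$ are conjugate in $Y$.

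In a generic walk, the pairings at all midpoints are equal in $\Pi$. The two corners next to a midpoint $v$ are interchanged by $\sigma_v$, which is trivial on $\Pi$, and one corner is straight while the other is bent. Hence their pairings are different in $\Pi$ if and only if $\varepsilon^-=-1$ when $v$ is a sink, and if and only if $\varepsilon^+=-1$ when $v$ is a source. In the images of the walk under $\theta$ and $\theta^2$ no midpoint is an anchor, and each corner is an anchor in exactly one of the two.

We claim that $\varepsilon^-=\varepsilon^+=-1$. Otherwise one of the two images has no anchors, or exactly two anchors at distance $2$. Its weight is $\pm8$ or $\pm4$, so $k$ divides $8$. Moreover $|B|\ge4$, and $|B|\le8$ by the structure of $X_v$. For $k$ a power of $2$ there is only one binary cyclic code of length $k$ and of given dimension. Hence $B$ consists either of the sign vectors of period $2$, or of those of period $4$ with product $1$ over a period. The first possibility gives the claim at once. In the second, $\tau_v$ is the product of the elements of $Y_v$ with $(\varepsilon_{j-2},\dots,\varepsilon_{j+1})$ equal to $(1,1,-1,-1)$ and $(-1,-1,1,1)$. Each of these fixes all edges at some neighbour of $v$, and so acts trivially on the pairings of the class not containing $v$. Thus $\tau_v$ is trivial on $\Pi$, whence $\sigma_v=\tau_v$. This proves the claim.

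The corner pairings therefore alternate between two values. The image under $\theta$ then consists of two directed $4$-arcs with the same sequence of pairings, leading from a source $v$ to a common sink of $\G$. They are interchanged by $\sigma_v$, and in the same way by the involution belonging to the sink. By the claim their letters differ at all four steps, which is a short relation. If $s=3$, we can also change the pairings at the midpoints while keeping those at the corners. This gives a closed walk of weight $\pm8$.
\end{proof}

\begin{lemma}
\label{le:nonconst}
If $\pa$ is not constant, then $B=\{\pm1\}$ and $\tau_v\in W_v$.
\end{lemma}

\begin{proof}
Suppose that $|B|\ge4$. Then $Y$ is transitive on directed $2$-arcs $(w,v,w')$, so $\pa(w)\ne\pa(w')$ for all of them. An element of $Y$ fixing such a $2$-arc fixes two pairings of one class, and hence all three. It thus fixes all edges at $w$ and $w'$, and by induction it is trivial.

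Let $\xi\in Y_v$ fix the in-neighbours of $v$ and interchange the out-neighbours. Being nontrivial, $\xi$ interchanges the in-edges at $w$, and so acts on the pairings of that class as the transposition fixing $\pa(w)$. It follows that the two in-neighbours of $v$ have the same value of $\pa$, while the two out-neighbours have different values. Exchanging the roles of in- and out-neighbours gives the opposite conclusion. Hence $B=\{\pm1\}$.

Suppose that $\tau_v\notin W_v$. Then $X_v\cong S_3\times S_4$, and $\tau_v$ acts as a transposition on the pairings of the class not containing $v$. We first show that, along a closed walk of length $8$, the pairings at the vertices of one class are either all equal or change at every step. If not, we can label the walk so that the pairings at $v_2$ and $v_4$ are equal and differ from the one at $v_6$. Some element of $X_{v_0v_1}$ is trivial on the pairings of the class of $v_1$, and acts on the others as the transposition fixing the pairing at $v_2$. It fixes $v_0,\dots,v_6$ and moves $v_7$, so $\G$ has a $4$-cycle. Being $3$-arc-transitive, $\G$ is then $K_{4,4}$, which is impossible as $k|C|\ge9$.

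Apply this to the midpoints of a generic walk. As $\pa$ is not constant, $\pa(w)\ne\pa(w')$ for straight and for bent $2$-arcs $(w,v,w')$. The values of $\pa$ on the in-neighbours and on the out-neighbours of $v$ therefore form two disjoint $\tau_v$-orbits, exactly one of which is a single point.

Now let $w$ and $w\tau_v$ be the corners next to a midpoint $v$, with $w$ straight. Their pairings $\ps(w)$ and $\pb(w\tau_v)=\pb(w)\tau_v$ are equal if and only if $\tau_v$ fixes $\pa(w)$. So the corner pairings are equal across sinks and different across sources, or vice versa. This is the situation just excluded.
\end{proof}

\begin{proposition}
\label{pro:2AT}
If $\G$ is $2$-arc-transitive, then $D$ is reversible. Moreover, either $D$ has a short relation, or $k=6$ and $D$ is one of at most two oriented graphs, with $C\cong\ZZ_5\times\ZZ_2^2$ and $C\cong\ZZ_5\times\ZZ_2^4$, respectively. If $k\notin\{4,8\}$, then $X_v$ is $A_4$ or $S_4$.
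\end{proposition}

\begin{proof}
By Lemma~\ref{le:const} we may assume that $\pa$ is not constant. The $\tau_v$ generate a group which is transitive on each level of the tree, and by Lemma~\ref{le:nonconst} this group is trivial on $\Pi$. Hence $\pa(v),\ps(v),\pb(v)\in\Pi$ depend only on the level $i$ of $v$, and we write $\pa_i,\ps_i,\pb_i$. The automorphism $\gamma$ increases these indices by $1$, and $\pa_i\ne\pa_{i+2}$ for all $i$. A generic walk has the periodic sequence of pairings $(\pa_{-1},\ps_0,\pa_1,\pb_0)$.

Suppose that $s=3$. By reversing the walk and moving its initial vertex we obtain both orders of $\pa_{\pm1}$ in combination with both orders of $\ps_0,\pb_0$. Applying $A_3\times A_3$ and arc-transitivity, we see that every periodic sequence $(x,y,x',y')$ with $x\ne x'$ and $y\ne y'$ gives a closed walk of length $8$, from any initial arc. Start with an edge from level $0$ to level $1$, and take $(\pa_1,\pa_0,\pa_3,\pa_2)$. The successive levels are $0,1,0,1,2,1,2,3,2$, contradicting $k\ge3$.

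Thus $s=2$. The subgroup of $X$ preserving the bipartition is generated by two adjacent vertex-stabilizers, so it induces the same group on $\Pi$ as $X_{vw}$ does. Hence $\gamma$ normalizes the group induced by $\la\theta\ra$, and $\gamma^2$ centralizes it. Since $\pa_0\ne\pa_2$, it follows that $\gamma^2$ acts as $\theta^{\pm1}$. We can therefore label both $\Pi^0$ and $\Pi^1$ by $\ZZ_3$ so that $\pa_i=i$ and $\gamma$ adds $1$, and we may take $\theta$ to subtract $1$. Replacing $T$ by $-T$ if necessary, we have $\ps_i=i+1$ and $\pb_i=i+2$.

The reversed generic walk starts from level $0$ to level $1$ and has the periodic sequence $(1,1,2,2)$. Its image under $\theta$ has the sequence $(0,0,1,1)$, and we may assume that its first letter is $t$. This image reads
$$
t\,u^3\,t^{-1}\,u\,t\,u,
$$
and its ninth edge, which is the first edge again, has the letter $u$. The weight is $6$, so $k=6$ and $\eta=-1$. As the walk is closed, $\ell=-(T+T^2+2T^3+T^5)$. The equations $(T-1)\ell=1$ and $T^6=-1$ now give
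\begin{equation}
\label{eq:star}
T^4-T^2+1=2T^2(T-1).
\end{equation}
Multiplying by $T^2+1$ and using that $T-1$ is a unit, we get $2(T^2+1)=0$. Doubling \eqref{eq:star} then gives $2(2T+1)=0$, and hence $10=0$. Since $\rho\ge3$, we conclude that $R=\ZZ_5\times R_2$, where $T=2$ in $\ZZ_5$ and $R_2=\ZZ_2[T]/(T^2+T+1)^j$ with $j\in\{0,1,2\}$. The substitution $T\mapsto-T^{-1}$ defines an automorphism of both factors, so $D$ is reversible by Lemma~\ref{le:ring}(ii). If $j=0$, then $T^2=-1$, which gives a short relation. For $j=1,2$ the graph $D$ is determined, as $\ell=(T-1)^{-1}$.
\end{proof}

\section{The automorphism group}

We can now prove the main results. Recall from Proposition~\ref{pro:class} that they apply to every tetravalent graph with a half-arc-transitive group having a semiregular abelian normal subgroup with an oriented cycle as quotient.

\begin{theorem}
\label{the:HAT}
Let $D=D(C,\mathbf c,\ell)$ be admissible, with underlying graph $\G$. Then $\G$ is arc-transitive if and only if $D$ is reversible or one of $D$, $D^{\op}$ is isomorphic to some $H_m$, $m\ge0$. In all other cases $\G$ is half-arc-transitive, $\Aut(\G)$ is the group of affine automorphisms of $D$, and its vertex-stabilizers are isomorphic to the elementary abelian $2$-group $B$.
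\end{theorem}

\begin{proof}
The stated conditions are sufficient by Proposition~\ref{pro:H}. If $\rho=2$, then $D$ is reversible by the remark after Proposition~\ref{pro:class}, so let $\rho\ge3$. Suppose that $\G$ is arc-transitive. If $\Aut(\G)$ preserves the anchors, then an automorphism reversing an edge reverses $D$. Otherwise Proposition~\ref{pro:not2AT} or Proposition~\ref{pro:2AT} applies. Finally, if $\G$ is not arc-transitive, then $\Aut(\G)=\Aut(D)$, and we use Corollary~\ref{cor:affine}.
\end{proof}

Together with \eqref{eq:rev}, this contains the criteria for half-arc-transitivity from~\cite{Mar}, \cite{Spa} and~\cite[Theorem~8.3]{MSW}, and extends them to the Attebery graphs. The same two propositions also give the following description of the automorphism group.

\begin{theorem}
\label{the:Aut}
Let $D=D(C,\mathbf c,\ell)$ be admissible of radius at least $3$, with underlying graph $\G$. Suppose that none of the following holds:
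\begin{itemize}\itemsep=0pt
\item[(i)] $c_0\pm c_1\pm c_2\pm c_3=0$ for some choice of signs;
\item[(ii)] $D$ or $D^{\op}$ is isomorphic to some $H_m$;
\item[(iii)] $D$ is one of the two graphs, of orders $120$ and $480$, from Proposition~\ref{pro:2AT}.
\end{itemize}
Then every automorphism of $\G$ preserves or reverses $D$. Consequently $|\Aut(\G)|=2k|C||B|$ if $D$ is reversible, and $|\Aut(\G)|=k|C||B|$ otherwise. If {\rm(i)} holds and $k\notin\{3,4,6,8\}$, then either the same conclusion holds or the vertex-stabilizers in $\Aut(\G)$ are isomorphic to $D_4$, $A_4$ or $S_4$.
\end{theorem}

We next turn to the graphs from~\cite{KMP}. Let $p$ be an odd prime, let $n\ge3$, and let $g(x)$ be a divisor of $x^n\pm1$ in $\ZZ_p[x]$ of degree $n-r<n$. Let $u_1,\dots,u_n$ be the columns of the $r\times n$ matrix whose rows are the coefficient vectors of $g(x),xg(x),\dots,x^{r-1}g(x)$. The graph $\G_{g(x)}$ has vertex set $\ZZ_p^r\times\ZZ_n$, with $(v,j)$ adjacent to $(v\pm u_{j+1},j+1)$.

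For nonconstant $g$ write $g(x)=\sum_{i=0}^{e}\alpha_ix^{di}$ with $\alpha_e\neq0$ and $d$ maximal. Then $g$ is {\em weakly reflexible} if, for some $\kappa\in\ZZ_p^*$, either $\kappa\alpha_{e-i}=\alpha_i$ for all $i$ or $\kappa\alpha_{e-i}=(-1)^i\alpha_i$ for all $i$. Constants are also weakly reflexible. It is proved in~\cite{KMP} that the normalizer of $\ZZ_p^r$ in $\Aut(\G_{g(x)})$ is arc-transitive if and only if $g$ is weakly reflexible.

\begin{corollary}
\label{cor:KMP}
The graph $\G_{g(x)}$ is half-arc-transitive if and only if $g$ is not weakly reflexible and $\G_{g(x)}$ is not the underlying graph of $H_0$, $H_1$ or $H_7$, of orders $21$, $42$ and $294$. If $r\ge4$, then $\ZZ_p^r$ is normal in $\Aut(\G_{g(x)})$.
\end{corollary}

\begin{proof}
Here $C=\ZZ_p^r$ and $\rho=p$. By Theorem~\ref{the:affine}, $D$ is reversible if and only if the normalizer of $C$ is arc-transitive. The group $C$ of $H_m$ is elementary abelian exactly for $m\in\{0,1,7\}$, so the first assertion follows from Theorem~\ref{the:HAT}. In cases (i) and (ii) of Theorem~\ref{the:Aut} the group $C$ is generated by three elements, and in case (iii) it has even order. This gives the second assertion.
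\end{proof}

\section{Isomorphisms and concluding remarks}

The orientation of a half-arc-transitive graph is determined, up to reversal, by its automorphism group. Two half-arc-transitive graphs in our class are therefore isomorphic if and only if $D\cong D'$ or $D^{\op}\cong D'$, and this is decided by Theorem~\ref{the:affine} and the remark after Corollary~\ref{cor:affine}.

The same idea answers~\cite[Question~9.3]{MSW} affirmatively. Let $r\in\ZZ_n^*$ satisfy $r^{ms}=\pm1$, and let $\mathbf e_i$ be the standard vectors of $\ZZ_n^s$, with indices taken modulo $s$. Recall that $\CPM(m,s,n;r)$ is a component of the graph on $\ZZ_{ms}\times\ZZ_n^s$ in which $(i,\mathbf v)$ is adjacent to $(i+1,\mathbf v\pm r^i\mathbf e_i)$.

\begin{proposition}
\label{pro:CPM}
Let $s\ge2$, let $m\equiv2\pmod4$, and let $n\ge8$ be divisible by $4$. Let $r,r'\in\ZZ_n^*$ satisfy $r^{ms}=\pm1$ and $r'^{ms}=\pm1$. Then $\CPM(m,s,n;r)\cong\CPM(m,s,n;r')$ if and only if $(rr')^s=\pm1$ or $(r^{-1}r')^s=\pm1$.
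\end{proposition}

\begin{proof}
Sufficiency is~\cite[Proposition~4.2]{MSW}, and necessity for $2$-arc-transitive graphs is~\cite[Proposition~9.1]{MSW}. Suppose then that the two graphs are isomorphic and not $2$-arc-transitive. The first is the underlying graph of $D(C,\mathbf c,\ell)$ with
$$
k=ms,\qquad C=(2\ZZ_n)^s,\qquad c_i=2r^i\mathbf e_i,\qquad\ell=-\sum_{i=0}^{k-1}r^i\mathbf e_i,
$$
and similarly for the second. Sign changes of the coordinates show that $|B|\ge4$. By Lemma~\ref{le:dich}, the anchors form the only system of pairings invariant under the automorphism group, so an isomorphism preserves or reverses the orientation. Reversal replaces $r'$ by $r'^{-1}$ (see~\cite[Lemma~4.1]{MSW}), so we may assume that the orientation is preserved. If $n=8$, both graphs have $h=z^s+1$. In all cases, Theorem~\ref{the:affine} thus provides $\alpha$ and $\varepsilon_i$ satisfying \eqref{eq:aff}.

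The map $\alpha$ preserves each coordinate subgroup, and acts on coordinate $0$ as multiplication by $\varepsilon_0$. Put $a=r^s$, $b=r'^s$ and $\zeta_j=\varepsilon_0\varepsilon_{js}$. In this coordinate \eqref{eq:aff} reads
$$
2a^j=2\zeta_jb^j\quad(0\le j<m)\qquad\text{and}\qquad\sum_{j<m}a^j=\sum_{j<m}\zeta_jb^j.
$$
For $j=1$ we get $\zeta_1b=a+\kappa n/2$ with $\kappa\in\{0,1\}$. As $4$ divides $n$ and $a$ is odd, $(\zeta_1b)^j=a^j+j\kappa n/2$. Since $n\ne4$, it follows that $\zeta_j=\zeta_1^j$. The second equation now becomes $\kappa\binom m2n/2=0$ in $\ZZ_n$. As $\binom m2$ is odd, $\kappa=0$, and so $b=\pm a$.
\end{proof}

Three matters are not settled here. First, when $k\in\{3,4,6,8\}$ and one of the conditions (i)--(iii) of Theorem~\ref{the:Aut} holds, we decide arc-transitivity but do not compute the automorphism groups of the arc-transitive graphs. Second, for radius $4$ and $h$ not self-reciprocal, our test for reversibility is a finite check rather than a closed formula. Third, we have assumed that $G$ acts on the quotient cycle by rotations. For a minimal normal subgroup of odd order this is no restriction, since by~\cite{KMP} the graph is then some $\G_{g(x)}$ and Corollary~\ref{cor:KMP} applies. In general we ask the following.

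\begin{question}
Let $G$ be a half-arc-transitive group of automorphisms of a tetravalent graph $\G$, and let $N$ be an abelian normal subgroup such that $\G_N$ is a cycle on which $G$ induces a dihedral group. When is $\G$ half-arc-transitive?
\end{question}

\end{document}
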